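\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Undecidability of Membership in Self-Affine Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Cantor set in $\mathbb R^3$, defined by finitely many
invertible affine contractions with rational coefficients and disjoint
images, whose set of rational points is undecidable. The same set
contains a rational point whose unique address is automatic but not
ultimately periodic. This answers a question of Schleischitz in the
negative, even under strong separation.
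\end{abstract}

\section{Introduction}

This paper shows that no algorithm decides whether a given rational
point lies in a self-affine set
\begin{gather}
C=f_1(C)\cup\cdots\cup f_m(C)\subseteq\mathbb R^d\,,
\label{eq:IFS}
\end{gather}
where $f_1,\ldots,f_m$ are invertible affine contractions with rational
coefficients. This holds for every $d\geq3$, for one fixed set $C$, and
with the union in~\eqref{eq:IFS} disjoint. The study of rational points
in and near Cantor sets was proposed by Mahler~\cite{Mahler}. A point of
the middle-third set is rational exactly when its ternary expansion is
ultimately periodic, which makes membership easy to decide.
Schleischitz~\cite[Theorem 4.3]{Sch} extended this characterisation to
unimodular systems. He asked whether a rational point of an arbitrary
set~\eqref{eq:IFS} always has an ultimately periodic
address~\cite[Problem 3]{Sch}. The substance of the question lies in the
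case of disjoint pieces, where addresses are unique,\footnote{If the
pieces may touch then there are easy counterexamples. The maps $2x/5$
and $(3x+2)/5$ have attractor $[0,1]$. Along any sequence of inverse
images of $1/6$ the $2$-adic and $3$-adic valuations stay negative and
their sum strictly decreases, so no address of $1/6$ is ultimately
periodic. When the pieces are disjoint one must also prove that such an
orbit never falls into a gap.} and we show that the answer in that case
is negative. The address in our counterexample is automatic. By
contrast, Adamczewski and Bugeaud~\cite{AB} proved that an automatic
expansion of an algebraic number in an integer base is ultimately
periodic.

Earlier undecidability results concern properties of an attractor that
is given as input. Dube~\cite{Dube} treated total disconnectedness and
intersection with a line segment, and Jolivet and Kari~\cite{JK} treated
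emptiness of the interior for graph-directed systems. Membership of a
point, for $d=1$ and two maps of the same ratio, is the target
discounted-sum problem of Boker, Henzinger, and Otop~\cite{BHO}. Our
results do not cover dimensions one and two.

To obtain undecidability we simulate a Turing machine by the inverse
maps $f_i^{-1}$. The classical simulations by piecewise affine
maps~\cite{KCG,Moore} store a symbol by contracting a coordinate. That
is impossible here: each $f_i^{-1}$ expands in every direction, so stored
digits drift towards the radix point and are consumed. We therefore
rewrite the whole memory, again and again, further out in the expansion.
The means of reaching distant positions is a product of $2\times2$
polynomial matrices along the paperfolding sequence. The paperfolding
word that drives this product must itself be read from the digits of the
point, and we arrange for it to write its own successor.

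\section{Preliminaries}

We equip $\mathbb R^d$ with the maximum norm. A \emph{rational system}
is a finite family $(f_\iota)_{\iota\in I}$ of invertible affine
contractions of $\mathbb R^d$ with rational coefficients. Its
\emph{attractor} is the unique non-empty compact set $C$ with
$C=\bigcup_{\iota\in I}f_\iota(C)$; see~\cite{Hut}. Given a sequence
$\langle\iota_k\rangle_{k=0}^\infty$ in $I$, the maps
$f_{\iota_0}\circ\cdots\circ f_{\iota_{k-1}}$ converge, uniformly on
bounded sets, to a constant $\xi\in C$. We call the sequence an
\emph{address} of $\xi$. Every point of $C$ has an address. The system
is \emph{strongly separated} if the sets $f_\iota(C)$ are pairwise
disjoint. In that case addresses are unique, and $C$ is a Cantor set
provided $|I|\geq2$.

A sequence over a finite alphabet is \emph{$2$-automatic} if a finite
automaton computes its $k$-th term from the binary expansion of $k$. By
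the B\"uchi--Bruy\`ere theorem~\cite{BHMV}, this holds if and only if
the set of positions of each letter is first-order definable in
$(\mathbb N,+,V_2)$, where $V_2(n)$ is the largest power of $2$ that
divides $n$.

The \emph{paperfolding sequence} $\langle\pi_n\rangle_{n=1}^\infty$ is
the $2$-automatic sequence given by $\pi_{2^k(2j+1)}:=(-1)^j$. If $N$ is
a power of $2$ then the definition gives
\begin{gather}
\pi_{2N-i}=-\pi_i\quad(0<i<N)\,,\qquad\qquad
\pi_{N+i}=\pi_i\quad(0<i<N,\ i\neq N/2)\,.
\label{eq:fold}
\end{gather}
Define matrices over $\mathbb Z[y]$ by
\[
J:=\begin{pmatrix}1&0\\y&-1\end{pmatrix},\qquad
E:=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
M_1:=J,\qquad M_{i+1}:=JE^{\pi_i}M_i\quad(i\geq1)\,.
\]
The next computation is classical in substance. It is the iteration
used to prove Shimizu's lemma~\cite{Shimizu}, and it is closely related
to the folding lemma for continued fractions~\cite{PS}.

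\begin{proposition}
Let $N\geq4$ be a power of $2$. Then the first column of $M_N$ is
$(1-B_N(y),\,y^N)^{\top}$, where
\[
B_N(y):=\sum_{4\leq2^j<N}y^{N-2^j}\;-\;y^{N-2}-y^{N-1}\,.
\]
In particular, $1-B_N$ has constant term $1$, degree less than $N$, and
coefficients in $\{-1,0,1\}$.
\label{prop:fold}
\end{proposition}
\begin{proof}
Let $N$ be any power of $2$. Since $J^2$ is the identity, the first
equation in~\eqref{eq:fold} gives
\[
JE^{\pi_{2N-1}}J\cdots E^{\pi_{N+1}}J
=JE^{-\pi_1}J\cdots E^{-\pi_{N-1}}J=M_N^{-1}\,.
\]
As $\pi_N=1$, we get $M_{2N}=M_N^{-1}EM_N$. For $N\geq2$ we have
$\det M_N=1$. Writing $(g,h)$ for the second row of $M_N$, it follows
that
\[
M_{2N}=\begin{pmatrix}1-gh&-h^2\\ g^2&1+gh\end{pmatrix}.
\]
The second row of $M_2=JEJ$ is $(-y^2,1+y)$. Hence for $N=4$ the matrix
$M_N$ has upper-left entry $1-B_N$ and second row $(y^N,1+B_N)$. This
property passes from $N$ to $2N$ because $B_{2N}=y^N(1+B_N)$.
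\end{proof}

\section{A Realisation Theorem}

We now describe a class of machines whose computations can be realised
as addresses of rational points. Such a machine has three registers,
each holding a polynomial in $z$. One should think of $z$ as $1/b$ for
a large base $b$, and of the coefficients as digits. At each step the
machine reads and deletes the constant terms, mixes the registers
linearly, and divides each of them by a positive power of $z$. From here
on we put $y:=z^{10}$ in the matrices $J$ and $M_i$.

\begin{example}
Start with the pair $(z^{12},0)$ and apply in turn $z^{-3}J$,
$z^{-3}JE$, $z^{-3}JE$, and $z^{-3}JE^{-1}$. We obtain
\[
z^9(1,\,y),\qquad z^6(1-y,\,-y^2),\qquad z^3(1-y+y^2,\,y+y^3),\qquad
(1+y^2+y^3,\,y^4)\,.
\]
For $z=1/b$ each of the four maps expands all distances by a factor of
order $b^3$. Nevertheless a digit in position $12$ has produced an
isolated digit $y^4=z^{40}$ in position $40$.
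\end{example}

The maps of this example are typical of the steps that we allow.

\begin{definition}
A \emph{digit machine} consists of a finite set $S$ of \emph{states} and
a finite set $I\subseteq S\times\mathbb Z^3$ of \emph{instructions}. To
each $\iota\in I$ are attached a state $s_\iota$, a matrix
$U_\iota\in\mathrm{GL}_3(\mathbb Z[z])$, and a matrix
$D_\iota=\mathrm{diag}(z^{e_1},z^{e_2},z^{e_3})$ with integers
$e_1,e_2,e_3\geq1$. A \emph{run} is a sequence of \emph{configurations}
$(s_k,\boldsymbol x_k)\in S\times\mathbb Z[z]^3$, $k\in\mathbb N$, such
that for all $k$ the pair $\iota_k:=(s_k,\boldsymbol x_k(0))$ lies in
$I$ and
\begin{gather}
s_{k+1}=s_{\iota_k}\,,\qquad
\boldsymbol x_{k+1}=D_{\iota_k}^{-1}U_{\iota_k}
\big(\boldsymbol x_k-\boldsymbol x_k(0)\big)\,.
\label{eq:step}
\end{gather}
The \emph{trace} of the run is $\langle\iota_k\rangle_{k=0}^\infty$. The
run is \emph{bounded} if some constant bounds the absolute values of the
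coefficients of $\boldsymbol x_k$ for infinitely many $k$.
\label{def:machine}
\end{definition}

\begin{theorem}
For every digit machine there are vectors $\boldsymbol v_s\in\mathbb Z^3$,
$s\in S$, with the following property. For each sufficiently large
integer $b$ there is a strongly separated rational system
$(f_\iota)_{\iota\in I}$ on $\mathbb R^3$ such that the trace of any
bounded run is the address of the rational point
$\boldsymbol x_0(1/b)+\boldsymbol v_{s_0}$. The Hausdorff dimension of
the attractor tends to $0$ as $b\rightarrow\infty$.
\label{thm:realise}
\end{theorem}
\begin{proof}
Let $H$ be an integer such that $\|\boldsymbol d\|\leq H$ for all
$(s,\boldsymbol d)\in I$. Take the $\boldsymbol v_s$ to be distinct
integer multiples of $(0,0,2H+1)$. For $\iota=(s,\boldsymbol d)\in I$
put $\boldsymbol c_\iota:=\boldsymbol d+\boldsymbol v_s$. The
$\boldsymbol c_\iota$ are pairwise distinct integer vectors. Let $K$ be
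an integer that bounds the norms of all $\boldsymbol c_\iota$ and
$\boldsymbol v_s$, and let $\Lambda$ bound the operator norm of
$U_\iota(z)^{-1}$ for all $\iota\in I$ and $0\leq z\leq1$. Given
$b>2\Lambda(2K+1)$, define
\[
f_\iota(\xi):=\boldsymbol c_\iota+
U_\iota(1/b)^{-1}D_\iota(1/b)\,(\xi-\boldsymbol v_{s_\iota})\,.
\]
This is an invertible affine map with rational coefficients and
Lipschitz constant at most $\Lambda/b<1$.

Consider the cube $\Omega:=[-K-1,K+1]^3$. Every point of
$f_\iota(\Omega)$ is at distance at most $\Lambda(2K+1)/b<1/2$ from
$\boldsymbol c_\iota$. Thus the sets $f_\iota(\Omega)$ are pairwise
disjoint subsets of $\Omega$. It follows that the attractor lies in
$\Omega$ and that the system is strongly separated. For each $n$ the
attractor is covered by $|I|^n$ sets of diameter at most
$(2K+2)(\Lambda/b)^n$, so its dimension is at most
$\log|I|/\log(b/\Lambda)$.

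Given a bounded run, put
$\xi_k:=\boldsymbol x_k(1/b)+\boldsymbol v_{s_k}$. Evaluating
\eqref{eq:step} at $z=1/b$ gives $\xi_k=f_{\iota_k}(\xi_{k+1})$, and
hence
\[
\xi_0=f_{\iota_0}\circ\cdots\circ f_{\iota_{k-1}}(\xi_k)
\qquad\text{for all }k\,.
\]
The points $\xi_k$ have a bounded subsequence. Letting
$k\rightarrow\infty$ along it shows that the trace is the address
of~$\xi_0$.
\end{proof}

\section{Rational Points of Self-Affine Sets}

A \emph{doubling transducer} has a finite alphabet $\Sigma$, a finite
set $Q$ of states, an initial state $\omega_0\in Q$, and a partial
transition function $\delta:Q\times\Sigma\rightarrow Q\times\Sigma^2$.
Starting in state $\omega_0$, it reads a word $w$ from left to right and
emits two letters for each letter read. We write $T(w)$ for the output,
which is undefined if an undefined transition is met. Say that $w$ is
\emph{immortal} if $T^n(w)$ is defined for all $n\in\mathbb N$, and
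\emph{admissible} if its length is a power of $2$ that is at least $4$.

\begin{theorem}
For every doubling transducer there is a digit machine with a
distinguished state $\bot$ and the following property. From any
admissible word $w$ one can compute the initial configuration of a
bounded run such that:
\begin{enumerate}
\item if $w$ is immortal, then the run avoids $\bot$ and its trace is
not ultimately periodic;
\item if $w$ is not immortal, then the run enters $\bot$ and its trace
is ultimately constant;
\item if $w=aaaa$, where $\delta(\omega_0,a)=(\omega_0,aa)$, then the
trace is $2$-automatic.
\end{enumerate}
\label{thm:simulate}
\end{theorem}
\begin{proof}
We call $1$ and $-1$ \emph{signs} and assume that they are not letters
of $\Sigma$. Put $H:=|\Sigma|+2$ and fix a bijection $a\mapsto[a]$ from
$\Sigma\cup\{1,-1\}$ to $\{1,\ldots,H\}$. A word $u=u_0\cdots u_{n-1}$
over this alphabet is encoded by the polynomial
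$[u]:=\sum_{j<n}[u_j]z^j$.

The states of the machine are those of $Q$ together with four new states
$L$, $W_1$, $W_{-1}$, and $\bot$. The instruction set is
$I:=S\times\{-H,\ldots,H\}^3$. The effect of the instruction
$(s,(d_1,d_2,d_3))$ is given by the five rules below. In these rules
$(p,q,t)$ are the registers \emph{after} deletion of their constant
terms, and $(p',q',t')$ are their new values.
\begin{itemize}
\item[(R1)] If $s\in Q$ and $d_3=0$, go to state $L$ and put
\[
(p',q')^\top:=z^{-3}J\,(q,t)^\top,\qquad t':=z^{-1}p\,.
\]
\item[(R2)] If $s=L$, $d_1=0$, and $d_3=[\varepsilon]$ for a sign
$\varepsilon$, stay in state $L$ and put
\[
(p',q')^\top:=z^{-3}JE^{\varepsilon}\,(p,q)^\top,\qquad t':=z^{-1}t\,.
\]
\item[(R3)] Suppose that $d_3=[\varepsilon]$ for a sign $\varepsilon$.
Suppose also that either $s=W_\theta$, or else $s=L$ and $d_1\neq0$, in
which case set $\theta:=1$. Let $u$ be the four-letter word
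$(\varepsilon,1,\theta,-1)$. Go to state $W_{-\theta}$ and put
\[
p':=z^{-5}(p+[u]\,q),\qquad q':=z^{-1}q,\qquad t':=z^{-1}t\,.
\]
\item[(R4)] Suppose that $d_3=[a]$ with $a\in\Sigma$. Suppose also that
either $s=\omega\in Q$, or else $s=W_1$, in which case set
$\omega:=\omega_0$. If $\delta(\omega,a)=(\omega',u)$ is defined, go to
state $\omega'$ and put
\[
p':=z^{-5}(p+[u]\,q),\qquad q':=z^{-3}q,\qquad t':=z^{-1}t\,.
\]
\item[(R5)] In all other cases go to state $\bot$ and put
$(p',q',t'):=z^{-1}(p,q,t)$.
\end{itemize}
The five cases are mutually exclusive. Each rule applies a matrix of
determinant $\pm1$ over $\mathbb Z[z]$ and then divides every register
by a positive power of $z$, as Definition~\ref{def:machine} requires.

For $N\geq4$ a power of $2$, define the \emph{control word}
$\gamma_N:=\varepsilon_0\cdots\varepsilon_{2N-1}$ by
$\varepsilon_0=\varepsilon_N:=-1$ and $\varepsilon_i:=\pi_i$ for all
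other $i$. To an admissible word $w$ of length $N$ we associate the
register contents
\[
\boldsymbol x_w:=\big([\gamma_Nw],\;z^{3N},\;0\big)\,.
\]
Two claims describe the behaviour of the machine from a configuration
$(\omega,\boldsymbol x_w)$ with $\omega\in Q$. We postpone their proofs.

\begin{claim}
The machine applies (R1) once and then (R2) $N-1$ times. It is then in
state $L$ with registers
\[
\big(1-B_N(z^{10}),\;z^{10N},\;
[\varepsilon_N\cdots\varepsilon_{2N-1}w]\big)\,.
\]
\label{claim:lift}
\end{claim}

\begin{claim}
The machine next applies (R3) $N$ times. If $T(w)$ is defined, it then
applies (R4) $N$ times and reaches a configuration
$(\omega',\boldsymbol x_{T(w)})$ with $\omega'\in Q$. Otherwise, after
fewer than $N$ applications of (R4), it reaches a configuration to which
(R5) applies and in which all coefficients have absolute value at most
$H$.
\label{claim:write}
\end{claim}

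Start the machine in $(\omega_0,\boldsymbol x_w)$. Suppose that $w$ is
immortal. By the two claims the run is infinite and avoids $\bot$, and
at time $3N(2^n-1)$ its registers are $\boldsymbol x_{T^n(w)}$. The run
is therefore bounded. Rule (R1) is applied at these times and no others.
Since the instruction determines the rule and the gaps between these
times tend to infinity, the trace is not ultimately periodic. This
proves Item~1.

If $w$ is not immortal then the second alternative of
Claim~\ref{claim:write} eventually occurs. From that point the machine
only applies (R5), which deletes the coefficients one at a time. The
registers thus become zero and the instruction $(\bot,\boldsymbol0)$
repeats forever. This proves Item~2.

For Item~3, given a time $k$, write $k+12=3N+i$ with $N\geq4$ a power of
$2$ and $0\leq i<3N$. The proofs of the claims identify the instruction
$(s,(d_1,d_2,d_3))$ used at time $k$. For $i=0$ it is
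$(\omega_0,([-1],0,0))$. For $i>0$ we have $d_2=0$ and:
\begin{itemize}
\item $s$ is $L$ if $i\leq N$, is $W_{(-1)^i}$ if $N<i\leq2N$, and is
$\omega_0$ if $i>2N$;
\item $d_1$ is $0$ if $i<N$, and otherwise is the coefficient of
$z^{5(i-N)}$ in $1-B_N(z^{10})$;
\item $d_3$ is $[\varepsilon_i]$ if $i<2N$, and otherwise is $[a]$.
\end{itemize}
The sequence $\langle\pi_n\rangle_{n=1}^\infty$ is $2$-automatic, and
$B_N$ is given by the formula in Proposition~\ref{prop:fold}. So this
description is first-order in $(\mathbb N,+,V_2)$, and the trace is
$2$-automatic.
\end{proof}

We now supply the proofs that were postponed.

\begin{proof}[Proof of Claim~\ref{claim:lift}]
We show that for $1\leq i\leq N$, after $i$ steps the state is $L$ and
the registers satisfy
\[
(p,q)^\top=z^{3(N-i)}M_i\,(1,0)^\top,\qquad
t=[\varepsilon_i\cdots\varepsilon_{2N-1}w]\,.
\]
The third register of $\boldsymbol x_w$ is zero, so the first step uses
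(R1) and gives the case $i=1$. Suppose that the assertion holds for some
$i<N$. Then $p(0)=q(0)=0$ and $t(0)=[\pi_i]$, so (R2) applies. Since
$M_{i+1}=JE^{\pi_i}M_i$, the assertion holds for $i+1$. The claim is the
case $i=N$ combined with Proposition~\ref{prop:fold}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:write}]
For $0\leq k\leq2N$ let $A_k$ be the polynomial part of
$z^{-5k}(1-B_N(z^{10}))$. Then $A_k\in\mathbb Z[z^5]$ has coefficients in
$\{-1,0,1\}$ and degree less than $10N-5k$. Moreover
\[
A_0(0)=1,\qquad A_{k+1}=z^{-5}(A_k-A_k(0)),\qquad A_{2N}=0\,.
\]
Suppose that the first $k\leq 2N$ steps after the configuration of
Claim~\ref{claim:lift} all use (R3) or (R4), and let $v_k$ be the
concatenation of the words $u$ that occur in these steps. Each step
deletes the first letter of the word held in $t$. We show by induction
that the other two registers are
\begin{gather}
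p=A_k+z^{10N-5k}\,[v_k]\,,\qquad q=z^{10N-5k+|v_k|}\,.
\label{eq:write}
\end{gather}
For $k=0$ this is Claim~\ref{claim:lift}. If~\eqref{eq:write} holds for
some $k<2N$ then $p(0)=A_k(0)$ and $q(0)=0$. Adding $[u]\,q$ to $p$
replaces $[v_k]$ by $[v_ku]$. Both rules then divide $p$ by $z^5$ and $q$
by $z^{5-|u|}$, which yields~\eqref{eq:write} for $k+1$. The two summands
of $p$ in~\eqref{eq:write} have disjoint supports, so all coefficients
stay at most $H$ in absolute value.

It remains to identify the rules used and the word produced. Since
$A_0(0)=1$, the first step uses (R3) with $\theta=1$. Hence the signs
$\varepsilon_N,\ldots,\varepsilon_{2N-1}$ are all read by (R3), and $v_N$
is the concatenation of the words
\[
\big(\varepsilon_{N+i},\,1,\,(-1)^i,\,-1\big),\qquad 0\leq i<N\,.
\]
The last three letters of this word are $\pi_{4i+1}$, $\pi_{4i+2}$, and
$\pi_{4i+3}$. The first letter is $-1$ if $i=0$ or $i=N/2$. For every
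other $i$ it is $\pi_{N+i}=\pi_i=\pi_{4i}$, by~\eqref{eq:fold}. Therefore
$v_N=\gamma_{2N}$.

Since $N$ is even, the state is now $W_1$, and $t=[w]$. Rule (R4) thus
runs the transducer on $w$ from its initial state. If a transition is
undefined then (R5) applies. Otherwise, after $N$ more steps the state
lies in $Q$, we have $t=0$, and $v_{2N}=\gamma_{2N}T(w)$ has length $6N$.
By~\eqref{eq:write} the registers are then
$([\gamma_{2N}T(w)],z^{6N},0)=\boldsymbol x_{T(w)}$.
\end{proof}

Our main result follows by applying Theorems~\ref{thm:realise}
and~\ref{thm:simulate} to a universal Turing machine.

\begin{theorem}
Let $d\geq3$ and $\eta>0$. There are strongly separated rational systems
on $\mathbb R^d$ whose attractors $C_0\subseteq C$ have Hausdorff
dimension less than $\eta$ and satisfy the following.
\begin{enumerate}
\item The set $C_0\cap\mathbb Q^d$ is $\Pi^0_1$-complete, and in
particular undecidable.
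\item Some rational point of $C_0$ has an address that is $2$-automatic
and not ultimately periodic.
\item It is undecidable whether a given rational point of $C$ has an
ultimately periodic address.
\item There is no computable $\varphi:\mathbb N\rightarrow\mathbb N_{>0}$
such that $\mathrm{dist}(\boldsymbol a/m,C_0)\geq1/\varphi(m)$ for all
$\boldsymbol a\in\mathbb Z^d$ and $m\geq1$ with
$\boldsymbol a/m\notin C_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to treat $d=3$, since we can let every map act on any
further coordinates as multiplication by $1/b$.

Fix a deterministic Turing machine whose halting problem is
$\Sigma^0_1$-complete. We may assume that it has a single tape, infinite
to the left, and that the head never moves off the right end. By a
\emph{cell} we mean a tape symbol, paired with the control state if the
head is scanning it. A configuration of the Turing machine is described
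by a word of cells $c_1\cdots c_n$ that includes the scanned cell and
ends at the right end of the tape. Let $c_i$ be the blank cell $\beta$
for $i\leq0$, and let $c_{n+1}$ be a new symbol $\#$. The next
configuration is then described by $c'_0\cdots c'_n$, where
$c'_i=F(c_{i-1},c_i,c_{i+1})$ for a fixed function $F$.

Let $\Sigma$ consist of the cells, the symbol $\#$, and a padding symbol
$\diamond$. Let $Q$ be the set of pairs of cells, with
$\omega_0:=(\beta,\beta)$. For a state $\omega=(c,c')$ and a cell $c''$
that does not carry the halting state, define
\[
\delta(\omega,\diamond):=(\omega,\diamond\diamond),\qquad
\delta(\omega,c''):=\big((c',c''),F(c,c',c'')\diamond\big),\qquad
\delta(\omega,\#):=\big(\omega,F(c,c',\#)\#\big)\,.
\]
Transitions on cells that carry the halting state are undefined. Suppose
that deleting the padding from $w$ leaves $c_1\cdots c_n\#$. Then $T(w)$
is defined if and only if this configuration is not halting, and in that
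case deleting the padding from $T(w)$ leaves $c'_0\cdots c'_n\#$. Thus,
by padding an initial configuration, we can compute from any input an
admissible word that is immortal if and only if the Turing machine does
not halt on that input.

Apply Theorem~\ref{thm:simulate} to this transducer, and then apply
Theorem~\ref{thm:realise} with $b$ so large that the attractor $C$ has
dimension less than $\eta$. Let $I_0\subseteq I$ comprise the
instructions whose state is not $\bot$, and let $C_0$ be the attractor of
$(f_\iota)_{\iota\in I_0}$. As addresses are unique, $C_0$ is the set of
points of $C$ whose address uses only $I_0$. From an admissible word $w$
we can compute a point $\xi_w\in C\cap\mathbb Q^3$ whose address is the
trace given by Theorem~\ref{thm:simulate}. Hence
\[
\xi_w\in C_0\iff w\text{ is immortal}\iff
\text{the address of $\xi_w$ is not ultimately periodic}\,.
\]
This proves Item~3 and shows that $C_0\cap\mathbb Q^3$ is
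$\Pi^0_1$-hard. Taking for $w$ the word of four padding symbols proves
Item~2.

Finally, let $\Omega$ be the cube from the proof of
Theorem~\ref{thm:realise}, and let $\Omega_n$ be the union of the sets
$f_{\iota_1}\circ\cdots\circ f_{\iota_n}(\Omega)$ over all
$\iota_1,\ldots,\iota_n\in I_0$. Membership of a rational point in
$\Omega_n$ is decidable uniformly in $n$, and $C_0=\bigcap_n\Omega_n$.
So $C_0\cap\mathbb Q^3$ lies in $\Pi^0_1$, which completes Item~1. Every
point of $\Omega_n$ is within $(2K+2)(\Lambda/b)^n$ of $C_0$. Given
$\varphi$ as in Item~4, we could compute from $m$ an $n$ for which this
quantity is less than $1/\varphi(m)$. Then $\boldsymbol a/m$ would lie in
$C_0$ if and only if it lies in $\Omega_n$, contradicting Item~1.
\end{proof}

\end{document}
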